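# One unknown suffices: Milner's completeness problem for nondeterministic and probabilistic programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We axiomatize bisimilarity for regular expressions with nondeterministic choice, probabilistic choice, sequential composition and both kinds of loop. The axioms are those of convex semilattices, the usual laws of composition and unfolding, and uniqueness of the solution of one guarded equation in one unknown. The purely nondeterministic case gives a short new proof of Grabmayer's solution of Milner's 1984 problem. For skip-free expressions, we prove that Milner's rule is complete over every equational theory of branching, answering a question of Kappé and Schmid. We also derive completeness results for bisimilarity distances.

## 1. Introduction

Mio and Vignudelli [MV20] showed that quantitative convex semilattices present the monad of convex sets of distributions with the Hausdorff–Kantorovich metric. This describes one step of a program that combines nondeterminism and probability. They proposed it as a basis for axiomatizing bisimulation equivalences and metrics of whole programs. For structured programs, the obstacle is iteration.

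### Previous results

Complete axiomatizations are known for calculi with a general recursion binder [Mil84, SS00, DP07]. In such a calculus every finite guarded system of equations can be solved, one unknown at a time. With only sequential composition and loops, some systems have no solution, and this method fails.

Milner [Mil84] asked whether a fixed-point rule with a single unknown is nevertheless complete for regular expressions modulo bisimilarity. The best results I know of are the following.

* **Nondeterminism.** Grabmayer and Fokkink [GF20] settled the *skip-free* case, in which the constant 1 is absent. Grabmayer [Gra22] settled the full problem by an intricate graph transformation called crystallization.
* **Probability.** Completeness for bisimilarity is known when uniqueness of solutions is assumed for systems with arbitrarily many unknowns [RKKSS23]. Schmid, Różowski, Silva and Rot [SRSR22] asked whether Milner-style axioms suffice for a class of theories that includes convex algebras. The theorem of [RS24] concerns the coarser language equivalence.
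* **General branching.** Kappé and Schmid [KS25] proved skip-free completeness for theories that are *supported* and *malleable*. They showed that convex semilattices are not malleable, and left that case open.

### New results

We write N, P and NP for the calculi with nondeterministic choice, with probabilistic choice, and with both. All three contain 1. They are defined in Section 2, together with Milner's rule (RSP) and the one-unknown uniqueness rule (UF).

**Theorem 1.** *In each of N, P and NP, two expressions are bisimilar if and only if their equality follows from the equational axioms and (UF). In N and P, (UF) can be replaced by (RSP).*

**Theorem 2.** *For every equational theory of branching, the skip-free calculus with Milner's rule is sound and complete for bisimilarity.*

The cases P and NP of Theorem 1 are new. Theorem 2 removes both hypotheses of [KS25] and answers their question on convex semilattices. Theorem 3, in Section 8, gives the consequences for distances.

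Loop bodies in Theorem 1 are guarded, which in N is no restriction. I do not settle whether (RSP) alone suffices for NP in the presence of 1, nor the corresponding problem for Boolean tests [SFH+20].

### Method

As in [GF20], we show that the bisimulation quotient of an expression has a solution. The two new ingredients are these.

1. If a loop has an exit, its head can be cancelled from an equation between branching terms, at the cost of one inequality. We carry that inequality through the induction.
2. If a loop has no exit, the values of its states absorb every continuation. They can therefore be used as constants inside other loops. We find one bisimulation class whose copies all have the same value, and replace it by that constant.

## 2. The calculi

### Branching terms

All three signatures contain a constant $0$.

* N has an associative, commutative, idempotent operation $\oplus$ with $x\oplus0=x$.
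* P has operations $+_p$ for $p\in[0,1]$, with the laws $x+_px=x$, $\;x+_1x'=x$, $\;x+_px'=x'+_{1-p}x$, and
$$(x+_qx')+_px''=x+_{pq}\big(x'+_{p(1-q)/(1-pq)}x''\big)\qquad(pq\ne1).$$
* NP has all of these, and the law $x+_p(x'\oplus x'')=(x+_px')\oplus(x+_px'')$.

The last is the theory of convex semilattices with bottom [MSV21]. The symbol $\circ$ ranges over the binary operations of the chosen signature. We write $T(V)$ for the terms with variables in $V$, modulo the laws.

Terms also have a *numerical* reading on $[0,\infty)$: the constant $0$ is zero, $\oplus$ is maximum, and $x+_px'=px+(1-p)x'$. The following is standard.

**Lemma 1.** *Two terms are provably equal iff they define the same numerical function.*

*Proof.* The laws hold numerically. In N and P, terms normalize to finite sets and to subdistributions respectively, and the converse is immediate.

In NP, every term is a join of subdistributions. Write $s\le t$ for $s\oplus t=t$. Then $0$ is least, and $+_p$ is monotone by distributivity. Suppose $\mu\cdot\varphi\le\max_j\nu_j\cdot\varphi$ for all $\varphi\ge0$. By the minimax theorem, some convex combination $\nu$ of the $\nu_j$ dominates $\mu$ coordinatewise. Monotonicity and idempotence then prove $\mu\le\nu\le\bigoplus_j\nu_j$. Apply this to each joinand of the two terms. ∎

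Every term is continuous and monotone. If it depends on a variable, it tends to infinity with that variable, whatever the values of the others.

### Expressions and bisimilarity

Fix a nonempty set $A$ of actions. Expressions are given by
$$e,f::=0\mid1\mid a\mid e\circ f\mid ef\mid e^\circ ,$$
where $a\in A$ and the body of $e^\circ$ must be guarded. Thus $e^\oplus$ is the Kleene star, and $e^{+_p}$ repeats $e$ with probability $p$. An expression $e$ is *guarded* if $o(e)=0$, where the number $o(e)$ is defined by
$$o(0)=o(a)=0,\quad o(1)=1,\quad o(e\circ f)=o(e)\circ o(f),\quad o(ef)=o(e)o(f),\quad o(e^\circ)=0\circ1.$$

The one-step behaviour of $e$ is a term $\partial e\in T((A\times\mathrm{Exp})\cup\{y\})$, where the variable $y$ stands for termination. Let $t\triangleleft f$ be $t$ with each variable $(a,e')$ replaced by $(a,e'f)$. Put
$$\partial0=0,\qquad\partial1=y,\qquad\partial a=(a,1),\qquad\partial(e\circ f)=\partial e\circ\partial f,$$
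$$\partial(ef)=(\partial e\triangleleft f)[y:=\partial f],\qquad\partial(e^\circ)=(\partial e\triangleleft e^\circ)\circ y .$$
The number $o(e)$ is the value of $\partial e$ when $y=1$ and all other variables are $0$. So $e$ is guarded iff $\partial e$ does not depend on $y$.

Let $\sim_0$ be the universal relation. Put $e\sim_{n+1}f$ if $\partial e$ and $\partial f$ become equal when successors are identified modulo $\sim_n$. *Bisimilarity* is the intersection $\sim$ of this decreasing chain.

Since terms are finite, $e\sim f$ holds iff $\partial e$ and $\partial f$ agree modulo $\sim$, and $\sim$ is the largest equivalence with this property. It is Milner's bisimilarity in N and probabilistic bisimilarity in P. In NP it is the bisimilarity of convex sets of subdistributions used in [SRSR22].

### Axioms

Provable equality $\equiv$ is the least congruence that contains the branching laws and the equations
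$$1e=e=e1,\quad(ef)g=e(fg),\quad0e=0,\quad(e\circ f)g=eg\circ fg,\quad e^\circ=(e\,e^\circ)\circ1,$$
and is closed under the rule
$$\frac{g=t(e_1g,\dots,e_ng,f_1,\dots,f_m)\qquad h=t(e_1h,\dots,e_nh,f_1,\dots,f_m)}{g=h}\tag{UF}$$
where $t$ is a branching term and the $e_i$ are guarded.

Milner's rule is
$$\frac{g=eg\circ f}{g=e^\circ f}\qquad(e\text{ guarded}).\tag{RSP}$$
It follows from (UF), because $e^\circ f$ satisfies the premise.

In N and P the converse holds too. There every term $t(\vec x,\vec x')$ equals $u(\vec x)\circ w(\vec x')$ for some $u,\circ,w$. So the premises of (UF) give $g=u(\vec e)^\circ\,w(\vec f)=h$ by distributivity and (RSP).

**Lemma 2 (soundness).** *If $e\equiv f$ then $e\sim f$.*

*Proof.* By induction on $n$, the relation $\sim_n$ is a congruence containing all instances of the equations. In each case the clauses for $\partial$ give the two sides the same branching term, with successors related by the induction hypothesis. For example, $\partial((ef)g)$ and $\partial(e(fg))$ both arise from $\partial e$ by substituting $\partial(fg)$ for $y$, and they replace a successor $e'$ by $(e'f)g$ and $e'(fg)$ respectively.

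If $e$ is guarded, then $\partial(eg)=\partial e\triangleleft g$, so $g\sim_nh$ implies $eg\sim_{n+1}eh$. Hence if the premises of (UF) hold up to $\sim$, then $g\sim_nh$ for all $n$. ∎

From now on we calculate in $R=\mathrm{Exp}/{\equiv}$. By Lemma 2, guardedness is well defined on $R$. Guarded elements are closed under branching operations and under right multiplication by arbitrary elements.

## 3. Structured systems

A *parameter* is a guarded $p\in R$ such that $pX=p$ for all $X\in R$. Let $T[V]$ denote the terms whose variables are elements of $V$ or parameters. In the numerical reading a parameter is an ordinary variable. When a term is evaluated in $R$, a parameter denotes itself.

For $t\in T[Q,y]$, $v\in R^Q$ and $X\in R$, write $t(v,X)$ for the value of $t$ in $R$, with $y$ evaluated as $X$. Then
$$t(v,X)\,Y=t(vY,XY).$$

A *system* $S$ consists of a finite set $Q_S$ of nodes, with an action $a_q$ and a term $t_q\in T[Q_S,y]$ for each node $q$. A pair $(v,X)$ *satisfies* $q$ if
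$$v_q=a_q\,t_q(v,X).$$
If it satisfies every node, $v$ is a *solution at $X$*. We write $S[y:=k]$ for the result of substituting $k$ for $y$ in all terms of $S$.

*Structured* systems are built from the empty system by two kinds of step. They play the role of the loop-structured charts of [GF20] and the well-nested automata of [SFH+20].

* **Node step.** Add to a structured $S_0$ one new node, with a term in $T[Q_{S_0},y]$.
* **Loop step.** From disjoint structured systems $S_0$ and $B$, form $S_0\cup B[y:=k]$. Here the *head* is $k=u\circ w$, with $u\in T[Q_B]$ and $w\in T[Q_{S_0},y]$.

A structured system always comes with a construction. Its *size* is the pair (number of nodes, total number of loop steps), ordered lexicographically.

Three operations preserve structure.

* **Erasing.** Delete some nodes and replace them in all terms by $0$ or by a parameter. Doing this throughout the construction adds no loop steps.
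* **Stacking.** Form $S_0\cup B[y:=w]$ with $w\in T[Q_{S_0},y]$. To construct it, repeat the steps of $B$ on top of $S_0$.
* **Closing.** Form $B[y:=u]$ with $u\in T[Q_B]$. This is one loop step, since $u$ equals $u\oplus0$ or $u+_10$.

**Lemma 3.** *A structured system has a guarded vector $v$ such that, for every $X$, the vector $vX$ is its unique solution at $X$.*

*Proof.* We use induction on the construction. Node steps are immediate.

For a loop step, let $v^0$ and $v^B$ be the vectors of $S_0$ and $B$. A solution at $X$ must be $v^0X$ on $S_0$ and $v^BW$ on $B$, where $W$ is the value of the head. Hence
$$W=u(v^B)W\circ w(v^0,1)X.$$
Conversely, any such $W$ yields a solution. By (RSP), the only such $W$ is $u(v^B)^\circ\,w(v^0,1)X$. ∎

**Lemma 4.** *Every expression $e$ equals $t_e(v,1)$ in $R$, where $v$ is the vector of a structured system $S_e$ and $t_e$ is a term. Neither contains parameters.*

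*Proof.* We use induction on $e$.

* For $0$ and $1$, take the empty system and the terms $0$ and $y$.
* For $a$, take one node $q$ with action $a$ and term $y$, and put $t_a=q$.
* For $e\circ f$, take the disjoint union of the systems and the term $t_e\circ t_f$.
* For $ef$, take $S_f\cup S_e[y:=t_f]$ and $t_e[y:=t_f]$. The vector of $S_e$ gets multiplied by $f$.
* For $e^\circ$, note that $t_e$ does not depend on $y$, because $e$ is guarded. Take $S_e[y:=t_e\circ y]$ and the term $t_e\circ y$. The vector of $S_e$ gets multiplied by $e^\circ$. ∎

## 4. Cancelling the head of a loop

Let $G$ be any system, with node set $C$, and fix a *threshold* $b\in T[C]$. We write a numerical valuation as $(\varphi,\eta)$, where $\eta$ is the value of $y$ and $\varphi$ gives the other values.

For $t,t'\in T[C,y]$, write $t\approx_bt'$ if the two functions agree whenever $\eta\ge b(\varphi)$. For terms without $y$ this is just equality.

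Call $(z,X)\in R^C\times R$ *$b$-admissible* if $t(z,X)=t'(z,X)$ whenever $t\approx_bt'$. By Lemma 1, $\approx_0$ is equality, so **every pair is $0$-admissible**.

For $D\subseteq C$, let $t|_D$ and $\varphi|_D$ be obtained by setting the variables in $C\setminus D$ to $0$. Evaluating at $\varphi|_D$, and then using $b|_D\le b$, gives
$$t\approx_bt'\ \Longrightarrow\ t|_D\approx_{b|_D}t'|_D\ \Longrightarrow\ t|_D\approx_bt'|_D.\tag{1}$$

Call $D$ *closed* if, for every $c\in D$, the term $t_c$ is $\approx_b$-equivalent to a term in $T[D,y]$. By (1), this is the same as requiring $t_c\approx_bt_c|_D$. It follows, again by (1), that unions and intersections of closed sets are closed.

Let ${\downarrow}c$ be the least closed set containing $c$. A *component* is a class of the equivalence ${\downarrow}c={\downarrow}c'$. For a component $U$, let ${\downarrow}U$ be this common closed set. Then ${\downarrow}U\setminus U$ is closed, because it contains ${\downarrow}c$ for each of its elements $c$.

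A system $S$ *covers $G$ modulo $b$* if there is an action-preserving surjection $\pi:Q_S\to C$ with
$$\pi t_q\approx_bt_{\pi q}\qquad(q\in Q_S).$$
Here $\pi$ acts on terms by renaming. The cover is *exact* if $b=0$.

For an exact cover, a solution $z$ of $G$ gives the solution $z\pi$ of $S$. Conversely, a solution of $S$ that is constant on the fibres of $\pi$ gives a solution of $G$.

**Lemma 5 (cancellation).** *Let $B$ be a system and let $\pi:Q_B\to C$ be an action-preserving map with image $E$. Let $k\in T[C,y]$ satisfy $k\notin T[E]$ and*
$$(\pi t_q)[y:=k]\approx_bt_{\pi q}\qquad(q\in Q_B).$$
*Put $b'=(k[y:=b])|_E$. There is a system $G'$ on $E$ with the following properties.*

*(a) $B$ covers $G'$ modulo $b'$, via $\pi$.*

*(b) If $(z,X)$ is $b$-admissible and $K=k(z,X)$, then $(z_E,K)$ is $b'$-admissible. It satisfies $c\in E$ in $G'$ iff $(z,X)$ satisfies $c$ in $G$.*

*(c) If $D$ is closed in $G$ modulo $b$, then $D\cap E$ is closed in $G'$ modulo $b'$.*

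*Proof.* Fix numerical values for $E$ and the parameters, and let the other variables range over the region $\eta\ge b(\varphi)$. By monotonicity, the least value of $k$ is $b'(\varphi)$. Since $k$ depends on $y$ or on a variable in $C\setminus E$, it is unbounded. The region is connected, so the range of $k$ is exactly $[b'(\varphi),\infty)$. Therefore, for $t,t'\in T[E,y]$,
$$t\approx_{b'}t'\iff t[y:=k]\approx_bt'[y:=k].\tag{2}$$

For each $c\in E$ choose $q$ with $\pi q=c$, and let $G'$ have the term $t'_c=\pi t_q$. Then $t'_c[y:=k]\approx_bt_c$. Parts (a) and (b) follow from this and (2).

For (c), let $c\in D\cap E$ and $\eta\ge b(\varphi)$. Then also $\eta\ge b(\varphi|_D)$, and
$$t'_c(\varphi,k(\varphi,\eta))=t_c(\varphi,\eta)=t_c(\varphi|_D,\eta)=t'_c(\varphi|_D,k(\varphi|_D,\eta)).$$
By monotonicity, $t'_c(\varphi|_D,k(\varphi,\eta))$ lies between the last and the first of these numbers, so it equals them. By (2), $t'_c\approx_{b'}t'_c|_{D\cap E}$. ∎

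## 5. Solving the quotient

**Proposition 6.** *Suppose a structured system $S$ covers $G$ modulo $b$. Then there are guarded elements $g_c$, for $c\in C$, such that for every closed $D$ and every $b$-admissible $(z,X)$,*
$$(z,X)\text{ satisfies all of }D\iff z_c=g_cX\text{ for all }c\in D.\tag{3}$$

For an exact cover this implies that $gX$ solves $G$ at every $X$. By Lemma 3, it then follows that **every solution of $S$ is constant on the fibres of $\pi$**.

*Proof.* We use induction on the size of $S$, for all $G$ and $b$ at once. The case $C=\emptyset$ is trivial.

### Reduction to the last step of the construction

It suffices to prove the following for each component $U$.

> $(*)$ There are guarded $g_c$, for $c\in U$, such that an admissible pair $(z,X)$ satisfying ${\downarrow}U\setminus U$ satisfies $U$ iff $z_U=g_UX$.

Indeed, (3) then follows by treating the components in $D$ in increasing order of $|{\downarrow}U|$.

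Let $D\ne C$ be closed. Erase the nodes outside $\pi^{-1}(D)$, replacing them by $0$. By (1), the result is a smaller cover, modulo $b|_D$, of the system with terms $t_c|_D$ for $c\in D$. Closed subsets of $D$ remain closed. Admissible pairs restrict to admissible pairs, which satisfy the same nodes of $D$ as before. So the induction hypothesis gives guarded elements for which (3) holds on all closed subsets of $D$.

This proves $(*)$ whenever ${\downarrow}U\ne C$. We may therefore assume ${\downarrow}U=C$, so that every closed set meeting $U$ is all of $C$. Put $L=C\setminus U$, and fix elements $g_L$ for which (3) holds with $D=L$.

Let the last step of $S$ extend $S_0$. The set $\pi(Q_{S_0})$ is closed. If it meets $U$, then $S_0$ is a smaller cover of $G$ and we are done. So assume $\pi(Q_{S_0})\subseteq L$.

If the last step adds a node $q$, then $U=\{\pi q\}$ and $\pi t_q\in T[L,y]$. The element $a_q\,(\pi t_q)(g_L,1)$ witnesses $(*)$.

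Otherwise the last step is a loop step with body $B$. Put $E=\pi(Q_B)$, so $E\supseteq U$. The image of the head under $\pi$ has the form
$$k=u\circ w,\qquad u\in T[E],\quad w\in T[L,y].$$
Writing $t^B_q$ for the terms of $B$, we have $(\pi t^B_q)[y:=k]\approx_bt_{\pi q}$.

### Case A: the loop has an exit, that is, $k\notin T[E]$

Lemma 5 gives a system $G'$ covered by $B$ modulo $b'$. Since $B$ is smaller than $S$, the induction hypothesis gives elements $g'_c$ for $c\in E$. Define
$$\kappa=u(g')^\circ\;w(g_L,1),\qquad g_c=g'_c\,\kappa\quad(c\in U).$$
For each $X$, the element $\kappa X$ is the unique solution $W$ of
$$W=u(g'W)\circ w(g_LX,X).\tag{4}$$

Let $(z,X)$ be admissible and satisfy $L$, so that $z_L=g_LX$. Put
$$K=k(z,X)=u(z)\circ w(g_LX,X).$$
Apply Lemma 5(b,c) and the induction hypothesis to the closed sets $E\cap L$ and $E$ of $G'$. This gives two facts:

* $z_c=g'_cK$ for all $c\in E\cap L$;
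* $(z,X)$ satisfies $U$ iff $z_U=g'_UK$.

Suppose $(z,X)$ satisfies $U$. Then $z_E=g'K$, so $K$ solves (4). Hence $K=\kappa X$ and $z_U=g_UX$.

Conversely, suppose $z_U=g_UX=g'_U\kappa X$. Then both $K$ and $\kappa X$ solve
$$W=u(z_U,\;g'_{E\cap L}W)\circ w(g_LX,X),\tag{5}$$
in which $z_U$ is held fixed. By (UF), $K=\kappa X$. Hence $z_U=g'_UK$, and $U$ is satisfied. This proves $(*)$.

### Case B: the loop has no exit, that is, $k\in T[E]$

Now $E$ is closed, so $E=C$. Replacing the terms of $G$ by $\approx_b$-equivalent ones does not affect the proposition. We may therefore assume that they do not contain $y$ and that
$$t_{\pi q}=(\pi t^B_q)[y:=k]\qquad(q\in Q_B).$$
Call $h$ a *lift* of a term $t$ if $\pi h=t$. For every lift $h\in T[Q_B]$ of $k$, the structured system $B[y:=h]$ covers $G$ exactly.

It suffices to find one solution $g$ of $G$. Such a $g$ is guarded, and $gX$ is again a solution. For closed $D$, the equations of $D$ involve only nodes of $D$. They have at most one solution, by erasing and Lemma 3. This gives (3).

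Let the last step of $B$ extend $B_0$. If $\pi(Q_{B_0})=C$, choose the lift $h$ in $T[Q_{B_0}]$. Then $B_0[y:=h]$ is a smaller exact cover, and the induction hypothesis gives a solution.

Otherwise fix $c\in C\setminus\pi(Q_{B_0})$ and a lift $h\in T[Q_B]$ of $k$.

**Claim.** *There is a structured exact cover $S'$ of $G$, with node set $Q_B$ and terms without $y$, whose solution is constant on the nodes over $c$.*

If the last step of $B$ is a node step, only one node lies over $c$. Take $S'=B[y:=h]$.

Otherwise $B=B_0\cup B_1[y:=k_1]$, and all nodes over $c$ lie in $B_1$. Put
$$E_1=\pi(Q_{B_1}),\qquad \ell=(\pi k_1)[y:=k]\in T[C].$$
Then $(\pi t_q^{B_1})[y:=\ell]=t_{\pi q}$ for $q\in Q_{B_1}$. Using at most one further loop step, we turn $B_1$ into a structured system $B_1'$ on the same nodes, with terms $\tau_q$ such that

1. $(\pi\tau_q)[y:=\ell]=t_{\pi q}$, and
2. $\pi\tau_q$ depends only on $\pi q$.

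If $\ell\in T[E_1]$, take $B_1'=B_1[y:=\tilde\ell]$ for a lift $\tilde\ell\in T[Q_{B_1}]$ of $\ell$. Then $\pi\tau_q=t_{\pi q}$, and both conditions hold.

If $\ell\notin T[E_1]$, put $b_1=\ell|_{E_1}$. By Lemma 5(a), applied with threshold $0$, the term $\pi t_q^{B_1}$ depends only on $\pi q$ up to $\approx_{b_1}$.

* In P, terms are linear, and linear functions that agree on a nonempty open set are equal. So $B_1'=B_1$ works.
* In N and NP, take $B_1'=B_1[y:=\tilde b_1\oplus y]$ for a lift $\tilde b_1\in T[Q_{B_1}]$ of $b_1$. Condition 1 holds because $b_1\oplus\ell=\ell$. Condition 2 holds because $b_1\oplus y\ge b_1$ everywhere.

By condition 2, $B_1'$ exactly covers a system on $E_1$. It has no more nodes than $S$. It also has no more loop steps than $B$, hence fewer than $S$. By the induction hypothesis, its solution at every $X$ is constant on fibres.

Put
$$S'=(B_0\cup B_1'[y:=k_1])[y:=h].$$
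By condition 1 this is an exact cover of $G$. Its solution, restricted to $Q_{B_1}$, solves $B_1'$ at the value of $k_1[y:=h]$. This proves the Claim.

Let $v$ be the solution of $S'$, and let $p$ be its common value on the nodes over $c$. Since $y$ does not occur in $S'$, Lemma 3 gives $vX=v$ for every $X$. **Thus $p$ is a parameter.**

Erase the nodes over $c$ from $S'$, and erase $c$ from $G$, replacing them all by $p$. We obtain a structured exact cover with fewer nodes than $S$. The remaining coordinates of $v$ solve it, so by the induction hypothesis they are constant on fibres. Hence $v$ is constant on every fibre, and it gives a solution of $G$. ∎

## 6. Proof of Theorem 1

Soundness is Lemma 2. For $x\in R$, let $\bar\partial x$ be its one-step behaviour with successors taken modulo $\sim$. Then $x\sim x'$ iff $\bar\partial x=\bar\partial x'$.

Suppose $e\sim f$. Let $S$ be the disjoint union of the systems $S_e$ and $S_f$ of Lemma 4, and let $v$ be its vector. Put $r_q=t_q(v,1)$, so that $v_q=a_qr_q$. Define
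$$\pi q=\bar\partial v_q=(a_q,[r_q]_\sim).$$
Since $\bar\partial$ commutes with the branching operations,
$$\bar\partial\big(t(v,1)\big)=\pi t\qquad\text{for all }t\in T(Q_S\cup\{y\}).\tag{6}$$

If $\pi q=\pi q'$, then $a_q=a_{q'}$ and $r_q\sim r_{q'}$, so $\pi t_q=\pi t_{q'}$ by (6). Thus $\pi$ is an exact cover of a system on its image. By Proposition 6, $v=z\pi$ for some $z$.

Finally, $e\sim f$ and (6) give $\pi t_e=\pi t_f$. Hence, in $R$,
$$e=t_e(v,1)=(\pi t_e)(z,1)=(\pi t_f)(z,1)=t_f(v,1)=f.$$
The assertion about (RSP) was proved in Section 2. ∎

**Milner's original system.** Milner allows unguarded stars and has the further axiom $(e\oplus1)^\oplus=e^\oplus$. By Lemma 4, every expression of N is provably equal to $e'$ or to $e'\oplus1$ with $e'$ guarded. His axiom therefore removes unguarded stars, innermost first. So the case N of Theorem 1 gives the full theorem of [Gra22].

## 7. Skip-free expressions over an arbitrary theory

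Fix any equational theory with finitary operations $\sigma$, and let $T(V)$ now denote its terms modulo its laws. The skip-free expressions of [KS25] are
$$e,f::=a\mid\sigma(e_1,\dots,e_n)\mid ef\mid e^{(s)}f,$$
where $s(x,x')$ is any term in two variables. The axioms are the laws of the theory, associativity of composition, and
$$\sigma(e_1,\dots,e_n)f=\sigma(e_1f,\dots,e_nf),\qquad e^{(s)}f=s\big(e(e^{(s)}f),f\big).$$
The only fixed-point rule is Milner's: from $g=s(eg,f)$ infer $g=e^{(s)}f$.

Adjoin a formal identity $1$ for composition. It may be a successor, but it may not be an argument of a branching operation. Put
$$\partial1=y,\quad\partial a=(a,1),\quad\partial\sigma(\vec e)=\sigma(\partial\vec e),\quad\partial(ef)=\partial e\triangleleft f,$$
$$\partial(e^{(s)}f)=s\big(\partial e\triangleleft(e^{(s)}f),\;\partial f\big).$$
Define $\sim$ as before. In coalgebraic language it is behavioural equivalence.

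*Proof of Theorem 2.* We may assume that the theory does not identify distinct variables, since otherwise all expressions are provably equal and bisimilar. Soundness is proved as in Lemma 2. For completeness we repeat Sections 3–6 with the following changes.

**Constants.** All elements of $R$ count as guarded, and $X$ ranges over $R\cup\{1\}$. Let $s_0(x,x')=x$. The element $a^{(s_0)}a$ is the unique solution of $W=aW$, so it is a parameter. Use this parameter in place of $0$ when erasing and restricting.

**Systems.** Every term of a system must be either $y$ itself or a term without $y$. Heads have the form $s(u,w)$, with $u\in T[Q_B]$ and $w\in T[Q_{S_0}]$. Closing uses $s_0$, and stacking uses $y$ or a term without $y$.

Lemma 3 holds with the same proof. In Lemma 4 the term $t_e$ never contains $y$. The loop $e^{(s)}f$ is represented by the system $S_f\cup S_e[y:=s(t_e,t_f)]$ and the term $s(t_e,t_f)$.

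**Cancellation.** Drop all thresholds, so that $\approx$ is equality and every pair is admissible. Then (1) just says that substitution preserves equality.

In Lemma 5, the term $k$ does not contain $y$, and $k\notin T[E]$. So the substitution $y:=k$ is injective on $\{y\}\cup T[E]$. Put $t'_c=y$ if $t_c=k$, and $t'_c=t_c$ otherwise. Parts (a)–(c) are immediate. In particular, in Case B we may take $B_1'=B_1$ when $\ell\notin T[E_1]$. This replaces every use of the numerical reading.

**Case A.** Equation (4) becomes $W=s(u(g')W,w(g_L)X)$, which is covered by Milner's rule. The only other use of uniqueness was (5), and we avoid it as follows.

* If $k\in T[L]$, define $\kappa=k(g_L)$ instead. Then $K=\kappa X$ for every pair satisfying $L$. So $(*)$ follows from the two facts listed in Case A.
* If $k\notin T[L]$, then no $c\in L$ has $t_c=k$, because $L$ is closed. So the equations of $G'$ on the closed set $E\cap L$ do not contain $y$. By (3) for $G'$, the vector $g'_{E\cap L}W$ is independent of $W$. The right-hand side of (5) is therefore constant, and its two solutions coincide.

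The rest of Proposition 6, and Section 6, are unchanged. ∎

## 8. Bisimilarity distances

We return to P and NP. Read a branching term as a finitely generated convex set of subdistributions. In P this set is a singleton. In NP it is the downward closure of the convex hull of the joinands. Put any missing mass on an extra point $0$. Then $\oplus$ is convex union and $+_p$ is weighted Minkowski sum, as in [MV20].

Fix a discount $\lambda\in(0,1]$. For a pseudometric $\rho\le1$ on expressions, put $\hat\rho((a,e),(a,f))=\lambda\rho(e,f)$. Let $\hat\rho$ be $1$ on all other pairs of distinct points of $(A\times\mathrm{Exp})\cup\{y,0\}$. The *bisimilarity distance* $d_\lambda$ is the least fixed point of
$$\Phi(\rho)(e,f)=HK(\hat\rho)(\partial e,\partial f),$$
where $HK$ is the Hausdorff lifting of the Kantorovich lifting.

The kernel of $d_\lambda$ is $\sim$. Indeed, the indicator of $\not\sim$ is a pre-fixed point of $\Phi$, and the kernel of a fixed point is a bisimulation. By Theorem 1, **distance zero therefore always has a finite equational proof**, with or without discount.

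For positive distances, use judgements $e=_\varepsilon f$ with the rules of symmetry, triangle inequality and weakening, and the infinitary Archimedean rule [MPP16]. Add the following:

* $e=_0f$ whenever $e\equiv f$, and $e=_1f$ always;
* from $e=_\varepsilon f$ infer $ae=_{\lambda\varepsilon}af$;
* from $e=_\varepsilon f$ and $e'=_{\varepsilon'}f'$ infer $e\circ e'=_{\varepsilon\circ\varepsilon'}f\circ f'$.

The last item comprises the rules (H) and (K) of [MV20]. We use two results of that paper. First, $HK$ satisfies these rules. Second, from the distances between generators one can derive the $HK$ distance between two terms. For single distributions, this derivation uses only the convex algebra laws and (K) [MPP16].

**Theorem 3.** *In P for every $\lambda\le1$, and in NP for every $\lambda<1$, the judgement $e=_\varepsilon f$ is derivable iff $d_\lambda(e,f)\le\varepsilon$.*

The discounted case is a standard contraction argument. The undiscounted case depends on Theorem 1. It was previously known for a calculus with general recursion [BBLM18].

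*Proof.* Soundness follows from the first quoted result and the definition of $d=d_\lambda$.

Let $\rho(e,f)$ be the least derivable bound, which exists by the Archimedean rule. Both $\rho$ and $d$ are pseudometrics on $R$, and $R=\mathrm{Exp}/{\sim}$ by Theorem 1.

With the notation of Section 6, let $F$ be the finite set consisting of $e$, $f$ and the $r_q$. By (6), each $x\in F$ has all its successors in $F$, and $x$ is the value of $\bar\partial x$ under $(a,r)\mapsto ar$ and $y\mapsto1$. The second quoted result and Lemma 1 give $\rho\le\Phi(\rho)$ on $F$.

Suppose $\delta=\max_{F\times F}(\rho-d)$ is positive. Then
$$\rho\le\Phi(\rho)\le\Phi(d)+\lambda\delta=d+\lambda\delta$$
on $F$, which is a contradiction if $\lambda<1$.

For P with $\lambda=1$, we use the maximal-gap argument of [CBW12]. Let $Z$ be the set of pairs in $F\times F$ that attain $\delta$. For $(x,x')\in Z$, take a coupling $\omega$ of $\bar\partial x$ and $\bar\partial x'$ that is optimal for $\hat d$. Then
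$$\delta\le\sum\omega\cdot(\hat\rho-\hat d).$$
The difference $\hat\rho-\hat d$ is at most $\delta$, and it vanishes except on pairs of the form $((a,r),(a,r'))$. So $\omega$ is concentrated on such pairs with $(r,r')\in Z$.

By induction, $Z\subseteq{\sim_n}$ for every $n$. Theorem 1 then gives $\rho=0$ on $Z$, contradicting $\delta>0$. Hence $\rho(e,f)\le d(e,f)$. ∎

Theorem 3 does not cover positive undiscounted distances in NP.
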